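\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Bn}[1]{\mathsf{B}_{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Epimorphisms between groups of finite exponent}
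\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burnside variety of groups satisfying $x^n \approx 1$ is shown to have surjective epimorphisms precisely when $n$ divides $6$. For every other $n$ we construct a locally finite group of exponent $n$ with a proper subgroup that is epic with respect to all groups of exponent $n$, locally finite or not. We also prove that for every sufficiently large $n$, odd or even, there is a nonsurjective epimorphism between finitely generated groups of exponent $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathsf{K}$ be a variety. A subalgebra $H$ of some $G \in \mathsf{K}$ is \emph{epic} in $\mathsf{K}$ if each homomorphism from $G$ to a member of $\mathsf{K}$ is determined by its restriction to $H$. The epimorphisms of $\mathsf{K}$ are the homomorphisms with epic image. If all of them are surjective, $\mathsf{K}$ has the \emph{ES property}. If those between finitely generated algebras are, $\mathsf{K}$ has the \emph{weak ES property}. In logic, these correspond to the infinite and the finite Beth definability property \cite{BH}. The problem of recognizing the varieties with the ES property goes back to Lawvere \cite[p.\ 57]{Law} (see also \cite{DLR,KMPT}).

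Varieties of groups are one of the oldest test cases. The variety of all groups has the ES property, and P.\ M.\ Neumann proved that so does every soluble variety \cite{Neu}. The same paper records B.\ H.\ Neumann's observation that $A_4$ is an epic subgroup of $A_5$ in the variety generated by $A_5$. Further positive results are due to McKay \cite{McK}, and further counterexamples, built from finite simple groups and products of varieties, to Magidin \cite{Mag1,Mag2}. More recently, Carai, Kurtzhals, and Moraschini showed that in a congruence permutable variety, hence in any variety of groups, a failure of the weak ES property must occur inside a finitely generated and finitely subdirectly irreducible algebra \cite[Thm.\ 5.3]{CKM}.

This paper concerns the \emph{Burnside varieties} $\Bn{n}$, defined by the law $x^n \approx 1$. As far as we know, the status of the ES property was known only for the soluble ones. The obstacle is that an epic subgroup has to be tested against all groups of exponent $n$, and there is no description of these groups or of the finitely subdirectly irreducible ones. For large $n$ they include infinite finitely generated simple groups, and for exponents such as $5$, $8$, and $12$ it is unknown whether they are locally finite.

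Our first main result settles the question for every exponent (Theorem \ref{Thm:ES}):
\[
\Bn{n} \text{ has the ES property} \iff n \in \{1,2,3,6\}.
\]
The second says that the failure usually occurs already between finitely generated groups: $\Bn{n}$ lacks the weak ES property for all but finitely many $n$ (Theorem \ref{Thm:weak}). For large odd $n$, the witness predicted by \cite[Thm.\ 5.3]{CKM} can be taken to be simple. In contrast, $\Bn{4}$ has the weak ES property, so the law $x^4 \approx 1$ separates the finite Beth property from the infinite one (Corollary \ref{Cor:separate}).

The examples imitate the ring epimorphism $\FF_p[t] \to \FF_p[t,t^{-1}]$. We form a loop group of finite exponent and prove that, under any homomorphism to a group of exponent $n$, an element centralizing the image of a congruence subgroup centralizes the image of the whole loop group (Theorem \ref{Thm:rigid}). The target enters only through one elementary consequence of its law (Lemma \ref{Lem:arcs}), and this is why the first result does not depend on the answer to Burnside's problem.

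Several ingredients have earlier sources. Insoluble locally finite groups of exponent $4$, $9$, and $p \geq 5$ are due to Razmyslov \cite{Raz1,Raz2}, and to Bachmuth, Mochizuki, and Walkup for $p=5$ \cite{BMW}. We use the theorem on exponent $4$ as it stands. For prime exponent we need more than insolubility, and we rebuild an example of Razmyslov's kind with the semisimplification functor known from the theory of the Verlinde category (see \cite{Ost,Kan}). Playing a law against pointwise stabilizers is an idea familiar from Ab\'ert's work \cite{Abe}. The second main result also relies on the negative solution of Burnside's problem and on an embedding theorem of Obraztsov \cite{Obr}.

\section{Burnside varieties and dominions}

A group has \emph{exponent $n$} when it belongs to $\Bn{n}$; we do not require $n$ to be minimal. We write $g^x = x^{-1}gx$ and $(g,h) = g^{-1}g^h$, and reserve square brackets for the Lie product $[a,b] = ab-ba$. Every group satisfies
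\begin{equation}\label{Eq:cocycle}
(z,hk) = (z,k)(z,h)^k.
\end{equation}
For $m \geq 1$, the wreath product $P \wr \ZZ_m$ is $P^m \rtimes \langle \sigma \rangle$, where the coordinates are indexed by $\ZZ_m$, the element $\sigma$ has order $m$, and conjugation by $\sigma$ moves coordinate $j$ to coordinate $j+1$. We identify $P$ with coordinate $0$. If $P \in \Bn{q}$, then $P \wr \ZZ_m \in \Bn{qm}$.

We collect the classical facts that will be used.

\begin{Theorem}\label{Thm:classical}
The following hold.
\begin{enumerate}[\normalfont (i)]
\item A $d$-generated group of exponent $4$ is finite \textup{\cite{San}} and has nilpotency class at most $3d-1$ \textup{\cite{Wri}}.
\item There is no bound on the derived length of finite groups of exponent $4$ \textup{\cite{Raz2}}.
\item Every group of exponent $6$ is soluble \textup{\cite{Hal,HH}}.
\item There is an infinite finitely generated group of exponent $\ell$ for every odd $\ell \geq 665$ \textup{\cite{Adi}} and for $\ell = 2^{48}$ \textup{\cite{Iva}}.
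\end{enumerate}
\end{Theorem}

The proof of Neumann's theorem is short enough to recall.

\begin{Proposition}[\cite{Neu}]\label{Prop:soluble}
A soluble member of a variety of groups has no proper epic subgroup.
\end{Proposition}

\begin{proof}
Let $H$ be a proper subgroup of a soluble group $G$, and let $i$ be largest with $HG^{(i)} = G$. Epic subgroups have epic images in quotients. After factoring out $G^{(i+1)}$, the subgroup $H$ is still proper and $M = G^{(i)}$ is abelian. Then $H \cap M$ is normal in $HM = G$, and after factoring it out $H$ is a proper retract. The retraction and the identity are distinct and agree on $H$.
\end{proof}

Fix $n$. For $H \leq G \in \Bn{n}$, Isbell's \emph{dominion} $\dom_G(H)$ consists of the $b \in G$ such that any two homomorphisms from $G$ to a member of $\Bn{n}$ that agree on $H$ agree on $b$ \cite{Isb}. It is a subgroup containing $H$, and it equals $G$ exactly when $H$ is epic. It can only grow when $G$ or $H$ is enlarged. The next facts are standard (see \cite[Thm.\ 5.4]{MRW} and \cite[Sec.\ 3]{CKM}).

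\begin{Lemma}\label{Lem:compact}
Let $H \leq G \in \Bn{n}$.
\begin{enumerate}[\normalfont (i)]
\item Every finite $Y \subseteq \dom_G(H)$ is contained in $\dom_{G'}(H')$ for some finitely generated $G' \leq G$ and finitely generated $H' \leq H \cap G'$.
\item If $H$ is proper and epic and $G$ is generated by $H$ and a finite set $Y$, then $\Bn{n}$ lacks the weak ES property.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Present a member of $\Bn{n}$ by two copies of the multiplication table of $G$ and by relations identifying the two copies of $H$. An element is in $\dom_G(H)$ iff its two copies are equal in this group. Each such equality follows from finitely many of the relations.

(ii) Take $G'$ and $H'$ as in (i), and choose a finitely generated $H''$ with $H' \leq H'' \leq H$ and $G' \leq \langle H'', Y \rangle$. Then $H''$ is epic in $\langle H'', Y\rangle$, and it is proper because $Y \nsubseteq H$.
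\end{proof}

\section{Lie algebras for groups of prime power exponent}

Let $\mathcal{Q}$ consist of $4$, $8$, $9$, and the primes $\geq 5$. A positive integer has a divisor in $\mathcal{Q}$ iff it does not divide $6$. For $q \in \mathcal{Q}$, let $p$ be the prime dividing $q$ and put
\[
r = \begin{cases} 2 & \text{if } q = 4,\\ 4 & \text{if } q \in \{8,9\},\\ p-3 & \text{if } q = p \geq 5. \end{cases}
\]
In all cases $r \geq \lfloor q/2 \rfloor$. The linearized Engel polynomial of length $r$ is
\[
E(a; b_1, \dots, b_r) = \sum_{\pi \in S_r} (\ad b_{\pi(1)}) \cdots (\ad b_{\pi(r)})(a), \qquad \text{where } (\ad b)(a) = [b,a].
\]
Since $E$ is multilinear and each $\ad b$ is a derivation, the values of $E$ on a Lie algebra span an ideal. Associative algebras are unital, tensor products are taken over $\FF_p$, and we abbreviate $a \otimes c$ to $ac$.

\begin{Definition}
A \emph{$q$-pair} $(A,L)$ consists of an associative $\FF_p$-algebra $A$ and a nonzero Lie subalgebra $L$ of $A$ such that:
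\begin{enumerate}[\normalfont (P1)]
\item for every commutative $\FF_p$-algebra $R$, each product in $A \otimes R$ of elements $1 + ac$, where $a \in L$, $c \in R$, and $c^2 = 0$, has $q$-th power $1$;
\item $L$ is spanned by the values of $E$ on $L$;
\item if $q \neq 4$, then $A = L \oplus Z$ for a subspace $Z$ of the centre of $A$.
\end{enumerate}
\end{Definition}

Notice that (P2) implies $L = [L,L]$. This section is occupied by the proof of the next result.

\begin{Proposition}\label{Prop:pairs}
There is a $q$-pair for every $q \in \mathcal{Q}$. For $q \in \{8,9\}$ there is a finite one.
\end{Proposition}

Given $R$ as in (P1), let $\mathfrak{n}$ be the ideal generated by its elements of square zero. Every $c \in \mathfrak{n}$ satisfies $c^p = 0$. The products in (P1) have the form $1+X$ with $X \in A \otimes \mathfrak{n}$, and $(1+X)^q = 1 + X^q$. Hence (P1) holds whenever $X^q = 0$ for all $X \in A \otimes \mathfrak{n}$.

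We denote the standard basis of $\mathfrak{sl}_2$ by $\se = e_{12}$, $\sh = e_{11}-e_{22}$, and $\sff = e_{21}$. A matrix $X = \alpha\se + \beta\sh + \gamma\sff$ satisfies
\[
X^2 = \Delta \quad \text{and} \quad (\ad X)^3 = 4\Delta \ad X, \qquad \text{where } \Delta = \beta^2 + \alpha\gamma.
\]

\begin{proof}[Proof of Proposition \ref{Prop:pairs} for $q \in \{8,9\}$]
Let $d = 3$ if $q = 8$ and $d = 2$ if $q=9$. Take $A = M_d(\FF_p)$ and $L = \mathfrak{sl}_d(\FF_p)$. As $p \nmid d$, the Lie algebra $L$ is simple and $A = L \oplus \FF_p 1$. If $X \in M_d(\mathfrak{n})$, the nonleading coefficients of its characteristic polynomial lie in $\mathfrak{n}$. Raising the Cayley--Hamilton identity to the $p$-th power gives $X^6 = X^{dp} = 0$, and (P1) follows.

By simplicity, (P2) holds once $E$ is nonzero on $L$. Let $q = 9$ and $X = \alpha\se + \beta\sh$. Then
\[
(\ad X)^4(\sff) = 4\beta^2(-2\alpha^2\se - 2\alpha\beta\sh + 4\beta^2\sff).
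\]
The value $E(\sff;\se,\se,\sh,\sh)$ is four times the coefficient of $\alpha^2\beta^2$, so it equals $-32\se \neq 0$. For $q = 8$, linearizing $(\ad X)^4 = \ad (X^4)$ gives
\[
E(a;b_1,\dots,b_4) = \Big[\sum_{\pi \in S_4} b_{\pi(1)} \cdots b_{\pi(4)},\, a\Big].
\]
Thus $E(a; e_{11},e_{12},e_{22},e_{23}) = [e_{13},a]$, which is nonzero for some $a \in L$. This value does not change when $e_{11}$ and $e_{22}$ are replaced by the elements $e_{11}+1$ and $e_{22}+1$ of $L$.
\end{proof}

Next let $q = p \geq 5$ and $\g = \mathfrak{sl}_2(\FF_p)$. For a vector space $W$ with an endomorphism $\partial$, put
\[
\Phi(W) = \ker \partial / (\ker \partial \cap \im \partial).
\]
If $W$ is an algebra and $\partial$ a derivation, then $\ker\partial \cap \im\partial$ is an ideal of the subalgebra $\ker \partial$, so $\Phi(W)$ is an algebra. A derivation $\partial$ of a commutative $\FF_p$-algebra $B$ will be extended to $M_2(B)$ by $\partial X = [\se,X] + X'$, where $X'$ is the entrywise derivative. A traceless matrix $X = \alpha\se + \beta\sh + \gamma\sff$ lies in $\ker \partial$ iff
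\begin{equation}\label{Eq:constant}
\partial\alpha = 2\beta, \qquad \partial\beta = -\gamma, \qquad \partial\gamma = 0.
\end{equation}

\begin{Lemma}\label{Lem:nil}
If $X \in \g \otimes B$ and $\partial X = 0$, then $X^{p-1} \in \im\partial$.
\end{Lemma}

\begin{proof}
The map $y \mapsto \sum_{i<p} \partial^i(y)s^i/i!$ is a ring homomorphism $B \to B[s]/(s^p)$. By (\ref{Eq:constant}) it sends $\alpha$ to $\alpha + 2\beta s - \gamma s^2$. Therefore the coefficient of $s^{p-1}$ in $(\alpha + 2\beta s - \gamma s^2)^{p-1}$ is $\partial^{p-1}(\alpha^{p-1})/(p-1)!$, an element of $\im \partial$.

We claim that this coefficient equals $\Delta^{(p-1)/2} = X^{p-1}$. This is a polynomial identity in $\alpha,\beta,\gamma$, so it suffices to check it over the algebraic closure of $\FF_p$ with $\gamma \neq 0$. Write the quadratic as $-\gamma(s-a)(s-b)$. Since $(s-a)^{p-1} = \sum_{i<p} a^is^{p-1-i}$, the coefficient is
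\[
\gamma^{p-1}\sum_{i+j=p-1}a^ib^j = \gamma^{p-1}(a-b)^{p-1} = (4\Delta)^{(p-1)/2} = \Delta^{(p-1)/2}. \qedhere
\]
\end{proof}

\begin{Lemma}\label{Lem:split}
The map of $\g$-modules $E \colon \g^{\otimes(r+1)} \to \g$ has a right inverse that is a map of $\g$-modules.
\end{Lemma}

\begin{proof}
The tensor $\Theta = \sh \otimes \sh + 2\se \otimes \sff + 2\sff \otimes \se$ is invariant, and $r$ is even. Thus $a \mapsto E(a \otimes \Theta^{\otimes r/2})$ is an endomorphism of the absolutely irreducible module $\g$, that is, a scalar $\kappa$. We need $\kappa \neq 0$.

The trace of $E(-;b_1,\dots,b_r)$ is obtained by differentiating the polynomial $\tr\big((\ad X)^r\big) = 2^{r+1}\Delta^{r/2}$ in the directions $b_1,\dots,b_r$. The tensor $\Theta$ corresponds to the operator $\square = \frac{\partial^2}{\partial\beta^2} + 4\frac{\partial^2}{\partial\alpha\,\partial\gamma}$, and direct differentiation gives $\square\Delta^i = 2i(2i+1)\Delta^{i-1}$. Hence
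\[
3\kappa = 2^{r+1}\,\square^{r/2}\Delta^{r/2} = 2^{r+1}(r+1)!,
\]
which is nonzero because $r+1 = p-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:pairs} for $q = p \geq 5$]
Let $B_d$ be the polynomial ring over $\FF_p$ in variables $\alpha_w,\beta_w,\gamma_w$, where $w$ ranges over the words of length $d$ in $\{0,\dots,r\}$. Give it the derivation that satisfies (\ref{Eq:constant}) on each triple, so that $X_w = \alpha_w\se + \beta_w\sh + \gamma_w\sff$ lies in $\ker\partial$. Define $B_d \to B_{d+1}$ entrywise by
\[
X_w \longmapsto E(X_{w0};X_{w1},\dots,X_{wr}).
\]
The right-hand side is traceless and lies in $\ker\partial$. Its coordinates therefore satisfy (\ref{Eq:constant}), so the map commutes with $\partial$. Let $B$ be the direct limit. Then $\Phi(M_2(B)) = \Phi(\g \otimes B) \oplus Z$, where $Z = \Phi(B)$ is a central subalgebra.

Let $L_0$ be the Lie subalgebra of $\Phi(\g \otimes B)$ generated by the classes of all the $X_w$. The ideal of $L_0$ spanned by the values of $E$ contains the generators, so it equals $L_0$. Hence the linear span $L$ of $ZL_0$ is a Lie algebra satisfying (P2). For traceless matrices we have $2ab = [a,b] + (ab+ba)$ with $ab+ba$ scalar. It follows that $A = L \oplus Z$ is a subalgebra, and (P3) holds.

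For (P1), let $\partial$ vanish on $R$, so that $\Phi(M_2(B)) \otimes R = \Phi(M_2(B \otimes R))$. Write $X \in A \otimes \mathfrak{n}$ as $Y + \zeta$ with $Y \in L \otimes \mathfrak{n}$ and $\zeta \in Z \otimes \mathfrak{n}$. Then $\zeta^p = 0$, and $Y^{p-1} = 0$ by Lemma \ref{Lem:nil} applied to $B \otimes R$. So $X^p = Y^p + \zeta^p = 0$.

Finally, we show that the class of $X_\varnothing$ is nonzero. Otherwise, the image of $X_\varnothing$ in some $\g \otimes B_d$ belongs to $\im\partial$. The derivation preserves the degree in each triple of variables. The component of degree one in every triple is $\operatorname{Hom}(\g^{\otimes (r+1)^d},\g)$, on which $\partial F = \se \circ F - F \circ \se$, with $\se$ acting through the adjoint representation. The image of $X_\varnothing$ is the element $E_d$ of this component obtained by composing $E$ with itself along a tree of depth $d$. So $E_d = \partial F$ for some $F$ in the same component. By Lemma \ref{Lem:split}, there is a map of $\g$-modules $\iota$ with $E_d \circ \iota = \mathrm{id}_\g$. Then $\mathrm{id}_\g = [\ad\se, F \circ \iota]$, and taking traces gives $3 = 0$, a contradiction.
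\end{proof}

For $q=4$ we extract a pair from Razmyslov's theorem. Comparing derived length with Wright's linear bound is a device in the spirit of Gupta and Newman \cite{GN}.

\begin{proof}[Proof of Proposition \ref{Prop:pairs} for $q = 4$]
Let $F$ be the free associative $\FF_2$-algebra on $x_1,x_2,\dots$ and $\Lambda$ the Lie subalgebra generated by the variables. For $s \geq 1$, let $T_s$ be the part of
\[
W_s = \big((1+x_1)\cdots(1+x_s)\big)^4
\]
that has degree one in each of $x_1,\dots,x_s$. Let $J$ be the ideal of $F$ generated by all values of the $T_s$ on $\Lambda$. Define Lie monomials $\delta_j$ in $x_1,\dots,x_{2^j}$ by letting $\delta_0 = x_1$ and letting $\delta_{j+1}$ be the bracket of two copies of $\delta_j$ in disjoint sets of variables. Let $\delta_j^*$ be the corresponding group commutator.

We claim that no $\delta_j$ lies in $J$. For $\Gamma \in \Bn{4}$, let $\mathfrak{a}$ be the augmentation ideal of $\FF_2\Gamma$ and $\mathcal{D}_i(\Gamma) = \Gamma \cap (1+\mathfrak{a}^i)$. If $g_i \in \mathcal{D}_{d_i}(\Gamma)$ with $d_i \geq 1$, then
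\begin{equation}\label{Eq:Ts}
T_s(g_1-1,\dots,g_s-1) \in \mathfrak{a}^{d_1+\dots+d_s+1}.
\end{equation}
Indeed, add up the $2^s$ polynomials obtained from $W_s$ by setting a subset of the variables equal to $0$. The result is $T_s$ plus monomials of higher degree that involve every variable. It vanishes at $x_i = g_i-1$, because each of the $2^s$ polynomials takes the value $1$ there.

Suppose that $\delta_j \in J$. We may assume $j \geq 1$. Let $k = 2^j$, and let $\Gamma$ be free in $\Bn{4}$ on $g_1,\dots,g_k$. Map $F$ to $\bigoplus_i \mathfrak{a}^i/\mathfrak{a}^{i+1}$ by sending $x_i$ to the class of $g_i-1$ in degree one for $i \leq k$, and the other variables to $0$. A Lie monomial of degree $d$ goes to the class of $g-1$ in degree $d$, where $g \in \mathcal{D}_d(\Gamma)$ is the corresponding commutator. By (\ref{Eq:Ts}) and multilinearity, this map annihilates $J$. Hence $\delta_j^*(g_1,\dots,g_k) \in \mathcal{D}_{k+1}(\Gamma)$.

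A homomorphism $\Gamma \to \Gamma'$ with image in $\mathcal{D}_l(\Gamma')$ maps $\mathfrak{a}$ into the $l$-th power of the augmentation ideal of $\Gamma'$. So in every $\Gamma' \in \Bn{4}$ the values of $\delta_j^*$ on $\mathcal{D}_l(\Gamma')$ lie in $\mathcal{D}_{(k+1)l}(\Gamma')$. By induction, all values of $\delta^*_{ij}$ lie in $\mathcal{D}_{(k+1)^i}(\Gamma')$. The Jennings--Lazard formula $\mathcal{D}_N = \prod_{a2^b \geq N}\gamma_a^{2^b}$, where $\gamma_a$ is the $a$-th term of the lower central series (see \cite[Chs.\ 11--12]{DDMS}), gives $\mathcal{D}_N \leq \gamma_{\lceil N/2\rceil}$ in exponent $4$. Choose $i$ with $(k+1)^i \geq 6k^i$. By Theorem \ref{Thm:classical}(i), the word $\delta^*_{ij}$ vanishes on the free group of rank $k^i$ in $\Bn{4}$. As it has $k^i$ variables, it is a law of $\Bn{4}$. This contradicts Theorem \ref{Thm:classical}(ii) and proves the claim.

The ideal $J$ is invariant under every endomorphism of $F$ that maps the variables into $\Lambda$. Let $A$ be the direct limit of $F/J \to F/J \to \cdots$ along $x_i \mapsto [x_{2i},x_{2i+1}]$, and let $L$ be the union of the images of $\Lambda$. By the claim, $x_1$ has nonzero image, so $L \neq 0$. Every generator of $L$ is a bracket, whence $L = [L,L]$. Since $E(a;b_1,b_2) = [[b_1,b_2],a]$ in characteristic $2$, we obtain (P2). Lastly, for $a_i \in L$ and $c_i^2 = 0$,
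\[
\big((1+a_1c_1)\cdots(1+a_sc_s)\big)^4 = 1 + \sum_{l \geq 1}\ \sum_{i_1<\dots<i_l} T_l(a_{i_1},\dots,a_{i_l})\,c_{i_1}\cdots c_{i_l} = 1. \qedhere
\]
\end{proof}

\section{Loop groups}\label{Sec:loops}

Fix $q \in \mathcal{Q}$ and a $q$-pair $(A,L)$. Our groups have coefficients in rings of the following kind.

\begin{Definition}
A \emph{divisible system} $(C,\Sigma)$ consists of a commutative $\FF_p$-algebra $C$ and a generating set $\Sigma$ of $C$ such that:
\begin{enumerate}[\normalfont (i)]
\item $\Sigma$ is closed under multiplication and has a nonzero element;
\item $\mu^2 = 0$ for every $\mu \in \Sigma$;
\item every $\mu \in \Sigma$ is a sum $\mu_1 + \dots + \mu_l$, where each $\mu_i$ is a product of two elements of $\Sigma$ and $\mu_i\mu_j = 0$ for $i \neq j$.
\end{enumerate}
\end{Definition}

\begin{Example}\label{Exa:Cantor}
Let $C_0$ have a basis $\kappa_u$ indexed by the clopen subsets $u$ of the Cantor space $\{0,1\}^{\mathbb{N}}$. Put $\kappa_u\kappa_v = \kappa_{u \cup v}$ if $u \cap v = \varnothing$, and $\kappa_u\kappa_v = 0$ otherwise. Every nonempty clopen set is a disjoint union of two nonempty ones. So $C_0$ and $\{\kappa_u : u \neq \varnothing\} \cup \{0\}$ form a divisible system.
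\qed
\end{Example}

Fix a divisible system $(C,\Sigma)$ and let $R = C[t,t^{-1}]$. The \emph{loop group} is the group of units of $A \otimes R$ given by
\[
P = \langle\, 1 + a\mu t^j : a \in L,\ \mu \in \Sigma,\ j \in \ZZ \,\rangle.
\]
It has exponent $q$ by (P1). For $i \in \ZZ$, an integer $D \geq 0$, and an ideal $I$ of $R$, let
\[
V_i = A \otimes t^iC[t], \qquad U_D = P \cap (1+V_D), \qquad P_I = P \cap (1 + A \otimes I).
\]
The set $U_D$ is closed under products, so it is a subgroup of the periodic group $P$. The subgroup $P_I$ is normal, and $P_I$ commutes with $P_J$ when $IJ = 0$.

Call $c \in R$ \emph{thin} if it is a multiple of an element of $\Sigma$. Thin elements have square zero. For thin $c$ and $d$, expanding the products gives
\begin{equation}\label{Eq:formulas}
(1+ac,\,1+bd) = 1 + [a,b]cd \qquad \text{and} \qquad \eta^{1+\xi} = \eta + [\eta,\xi],
\end{equation}
whenever $a,b \in A$, $\eta \in A \otimes R$, and $\xi \in A \otimes dR$.

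\begin{Lemma}\label{Lem:basic}
The following hold.
\begin{enumerate}[\normalfont (i)]
\item If $c$ is thin, then $\theta \mapsto 1+\theta$ is a homomorphism from the additive group $L \otimes cR$ to $P_{cR}$.
\item For each $k \geq 1$, the group $P$ is generated by the elements $1+a\mu t^j$ in which $\mu$ is a product of $k$ elements of $\Sigma$.
\item $P$ is perfect and locally finite, and $U_0 \neq P$.
\item For every $b \in P$ there is $D \geq 0$ with $bU_Db^{-1} \leq U_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $c \in \varepsilon R$ with $\varepsilon \in \Sigma$. The ideal $\varepsilon R$ has zero multiplication and is spanned by elements $\mu t^j$ with $\mu \in \Sigma$.

(ii) If $\mu = \sum_i \mu_i$ is a decomposition as in the definition of a divisible system and $\rho \in \Sigma \cup \{1\}$, then $1 + a\mu\rho t^j = \prod_i(1+a\mu_i\rho t^j)$. Now use induction on $k$.

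(iii) Perfectness follows from (i), (ii) with $k=2$, (\ref{Eq:formulas}), and $L = [L,L]$. Finitely many elements $a\mu t^j$ generate a finite subalgebra, since a product with a repeated factor is zero. So $P$ is locally finite. If $a \neq 0$ and $\mu \neq 0$, then $1 + a\mu t^{-1} \notin U_0$.

(iv) Choose $i \geq 0$ with $b,b^{-1} \in V_{-i}$ and take $D = 2i$.
\end{proof}

The central property of $P$ is that it has many elements with a long run of consecutive conjugates inside a prescribed $U_D$.

\begin{Definition}
An element $h \in P$ is \emph{$(I,D)$-movable} if there are $v,y,s \in P_I$ such that
\[
h = v^s, \qquad v^{y^l} \in U_D \ \text{ for all } l \geq 0, \qquad v^{y^ls} \in U_D \ \text{ for } 1 \leq l \leq r.
\]
\end{Definition}

Taking $y = s = 1$ shows that the elements of $P_I \cap U_D$ are $(I,D)$-movable.

\begin{Proposition}\label{Prop:movable}
Let $c_0,\dots,c_{r+1} \in C[t]$ be thin, let $c$ be their product, and let $I$ be the ideal of $R$ that they generate. For all $a \in L$, $j \in \ZZ$, and $D \geq 0$, the element $1 + act^j$ is a product of $(I,D)$-movable elements.
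\end{Proposition}

\begin{proof}
By (P2), the space $L$ is spanned by the elements $[E(a_0;b_1,\dots,b_r),b]$ with $a_0,b_1,\dots,b_r,b \in L$. By Lemma \ref{Lem:basic}(i), we may assume that $a$ has this form. Choose $M \geq 0$ with $M+j \geq D$, and put
\[
\omega = a_0c_0t^{(r+1)M+j}, \qquad X_i = b_ic_it^{-M} \quad (1 \leq i \leq r).
\]
Consider a product, in any order, of $\omega$ and $i$ factors taken from $X_1,\dots,X_r$. It lies in $V_{2M+j}$ if $i<r$. It lies in $V_{M+j}$ if $i = r$. It is zero if $i>r$, because some factor is then repeated.

We claim that there are $y \in P_I$ and $\theta \in L \otimes c_0R$ such that
\begin{enumerate}[\normalfont (a)]
\item $\theta^{y^l} \in V_{M+j}$ for all $l \geq 0$;
\item $\theta^{y^l} \in V_{2M+j}$ for $1 \leq l \leq r$;
\item $\theta - E(\omega;X_1,\dots,X_r) \in V_{2M+j}$.
\end{enumerate}

Suppose first that $q = 4$, so that $r = 2$. The elements $g_i = 1+X_i$ of $P_I$ satisfy $g_i^2=1$. Take $y = g_1g_2$ and $\theta = \omega^{g_1g_2g_1}$. Each $\theta^{y^l}$ is a sum of products of the kind just considered, which gives (a). Condition (b) holds because $\theta^y = \omega^{g_1} = \omega + [\omega,X_1]$ and $\theta^{y^2} = \omega^{g_2} = \omega + [\omega,X_2]$. As $g_1g_2g_1 = 1 + X_2 + [X_2,X_1]$, formula (\ref{Eq:formulas}) gives
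\[
\theta = \omega + [\omega,X_2] + [\omega,[X_2,X_1]] \in L \otimes c_0R.
\]
The last summand is $E(\omega;X_1,X_2)$, so (c) holds.

Now let $q \neq 4$. Put $X = X_1+\dots+X_r$, $\hat y = 1+X$, and $\hat\theta = \hat y^{\,r}\omega\hat y^{-1}$, where $\hat y^{-1} = \sum_{i \leq r}(-X)^i$. Then
\[
\hat\theta^{\hat y^l} = (1+X)^{r-l}\,\omega\,(1+X)^{l-1}.
\]
This is always a linear combination of the products $X^i\omega X^{i'}$. When $1 \leq l \leq r$, only products with $i+i' \leq r-1$ occur. Moreover, the part of $\hat\theta$ with $i+i' = r$ is
\[
\sum_{i=0}^r \binom{r}{i}(-1)^{r-i}X^i\omega X^{r-i} = (\ad X)^r(\omega) = E(\omega;X_1,\dots,X_r).
\]
So $\hat y$ and $\hat\theta$ satisfy (a)--(c), and it remains to remove their central parts.

The ideal $I$ is nilpotent, and each power $I^k$ with $k \geq 1$ is spanned by thin elements. By (P3), an element of $1 + A \otimes I^k$ is congruent modulo $1 + A \otimes I^{k+1}$ to a product of elements $1+a'd$ with $a' \in L \cup Z$ and $d \in I^k$ thin. Each such factor belongs to $P_I$ or is central. Hence $\hat y$ is the product of some $y \in P_I$ and a central unit. Let $\theta$ be the image of $\hat\theta$ under the projection onto $L \otimes R$ along $Z \otimes R$. This projection preserves $A \otimes c_0R$ and every $V_i$, and it commutes with conjugation by $P$ because of (\ref{Eq:formulas}). Therefore $y$ and $\theta$ are as claimed.

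Put $v = 1+\theta$ and $s = 1 + bc_{r+1}t^{-M}$. Both belong to $P_I$. By (\ref{Eq:formulas}), conjugation by $s$ maps $V_{2M+j}$ into $V_{M+j} \subseteq V_D$. So (a) and (b) show that $v^s$ is $(I,D)$-movable. By (a) and (c),
\[
\theta^s = \theta + [\theta, bc_{r+1}t^{-M}] \equiv [E(\omega;X_1,\dots,X_r),\, bc_{r+1}t^{-M}] = act^j \pmod{V_D}.
\]
Both $\theta^s$ and $act^j$ lie in $L \otimes c_0R$. By Lemma \ref{Lem:basic}(i), the element $u = 1 + (act^j - \theta^s)$ belongs to $P_I \cap U_D$, and $1+act^j = v^su$.
\end{proof}

\section{Surjectivity holds for only four exponents}

Here we determine the Burnside varieties with the ES property.

\begin{Theorem}\label{Thm:ES}
The variety $\Bn{n}$ has the ES property iff $n$ divides $6$. For every other $n$, some locally finite member of $\Bn{n}$ has a proper subgroup that is epic in $\Bn{n}$.
\end{Theorem}

Let $n = qm$ with $q \in \mathcal{Q}$ and $m \geq 1$. We keep the notation of Section \ref{Sec:loops}, for an arbitrary $q$-pair and an arbitrary divisible system, and define
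\[
G = P \wr \ZZ_m \qquad \text{and} \qquad H = U_0 \wr \ZZ_m.
\]
Then $G$ is a locally finite member of $\Bn{n}$, and $H$ is a proper subgroup. The symbols $U_D^m$ and $P_I^m$ denote direct powers inside the base group $P^m$. The main step is a rigidity property of centralizers.

\begin{Theorem}\label{Thm:rigid}
Let $f \colon G \to K$ be a homomorphism with $K \in \Bn{n}$, and let $D \geq 0$. Every element of $K$ that centralizes $f(U_D^m)$ centralizes $f(P)$.
\end{Theorem}

The exponent of $K$ is used only in the first of the next three lemmas.

\begin{Lemma}\label{Lem:arcs}
Let $z,x,h,k$ be elements of a group of exponent $n$ with $hk = kh$. If $z$ commutes with $h^{x^i}$ and $k^{x^{-i}}$ for $1 \leq i \leq n/2$, then $(z,h)$ commutes with $k$.
\end{Lemma}

\begin{proof}
From $(zx^{-1})^n = 1$ and $x^n = 1$ we obtain $zz^xz^{x^2}\cdots z^{x^{n-1}} = 1$. Put
\[
u = z^x \cdots z^{x^{\lfloor n/2\rfloor}} \qquad \text{and} \qquad w = z^{x^{\lfloor n/2\rfloor+1}} \cdots z^{x^{n-1}},
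\]
so that $z = w^{-1}u^{-1}$. By assumption, $k$ commutes with $z^{x^i}$ and $h$ commutes with $z^{x^{n-i}}$ for $1 \leq i \leq n/2$. Hence $k$ commutes with $u$, and $h$ commutes with $w$. It follows that $(z,h) = u(u^{-1})^h$. This element commutes with $k$, since $u$ and $h$ do.
\end{proof}

\begin{Lemma}\label{Lem:wreath}
If $h \in P$ is $(I,D)$-movable, there are $\xi,\xi' \in P_I^m$ such that $h^{(\xi\sigma)^i}$ and $h^{(\xi'\sigma)^{-i}}$ belong to $U_D^m$ for $1 \leq i \leq n/2$.
\end{Lemma}

\begin{proof}
Let $v,y,s$ witness that $h$ is movable. Take $\xi = s^{-1}ys$ if $m=1$, and $\xi = (s^{-1},1,\dots,1,ys)$ if $m \geq 2$. Write $i = lm+j$ with $0 \leq j<m$. By induction on $i$, the element $h^{(\xi\sigma)^i}$ is supported on coordinate $j$. Its value there is $v^{y^l}$ if $j>0$ and $v^{y^ls}$ if $j=0$. In the second case, $1 \leq i \leq n/2$ implies $1 \leq l \leq \lfloor q/2\rfloor \leq r$. So the value lies in $U_D$ in both cases.

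Reversing the cyclic order of the coordinates, we similarly find $\xi'' \in P_I^m$ with $h^{(\xi''\sigma^{-1})^i} \in U_D^m$ for $1 \leq i \leq n/2$. The inverse of $\xi''\sigma^{-1}$ has the required form $\xi'\sigma$.
\end{proof}

Until the end of the proof of Theorem \ref{Thm:rigid}, fix $f$ and $D$ as in its statement, and let $N$ be the centralizer of $f(U_D^m)$ in $K$. We omit $f$ from expressions that mix elements of $G$ and $K$.

\begin{Lemma}\label{Lem:annihilate}
Let $c_0,\dots,c_{r+1},d_0,\dots,d_{r+1} \in C[t]$ be thin, with $c_id_j = 0$ for all $i$ and $j$. Put $c = \prod_i c_i$ and $d = \prod_j d_j$. Then $(z,\,1+act^l)$ commutes with $1+bdt^{l'}$ for all $z \in N$, $a,b \in L$, and $l,l' \in \ZZ$.
\end{Lemma}

\begin{proof}
Let $I$ and $J$ be the ideals generated by the $c_i$ and by the $d_j$, respectively. Since $IJ = 0$, the normal subgroups $P_I^m$ and $P_J^m$ of $G$ commute. Let $h$ be $(I,D)$-movable and let $k$ be $(J,D)$-movable. Lemma \ref{Lem:wreath} provides $\xi \in P_I^m$ for $h$ and $\xi' \in P_J^m$ for $k$. The element $x = \xi\xi'\sigma$ acts by conjugation on $P_I^m$ as $\xi\sigma$ does, and on $P_J^m$ as $\xi'\sigma$ does. Thus $h^{x^i}$ and $k^{x^{-i}}$ belong to $U_D^m$ for $1 \leq i \leq n/2$. By Lemma \ref{Lem:arcs}, the element $(z,h)$ commutes with $k$.

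By Proposition \ref{Prop:movable}, the element $k_0 = 1+bdt^{l'}$ is a product of $(J,D)$-movable elements. So $(z,h)$ commutes with $k_0$ for every $(I,D)$-movable $h$. Since $P_I$ centralizes $k_0$, formula (\ref{Eq:cocycle}) shows that the set of $h \in P_I$ for which $(z,h)$ commutes with $k_0$ is closed under products. By Proposition \ref{Prop:movable} again, it contains $1+act^l$.
\end{proof}

To finish, we pass from coefficients that annihilate each other to arbitrary ones. The tool is the identity $(\mu - \nu t^M)(\mu+\nu t^M) = 0$ for $\mu,\nu \in \Sigma$.

\begin{proof}[Proof of Theorem \ref{Thm:rigid}]
Let $z \in N$, and let $i$ and $j$ range over $O = \{0,\dots,r+1\}$. Consider $h = 1+a\mu t^l$ and $k = 1+b\nu t^{l'}$, where $a,b \in L$ and
\[
\mu = \prod_i \varepsilon_i \prod_{i,j}\mu_{ij}, \qquad \nu = \prod_j \varepsilon_j' \prod_{i,j}\nu_{ij},
\]
with all factors in $\Sigma$. We first show that $(z,h)$ commutes with $k$.

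Choose $M \geq 0$ with $M+l \geq D$. For $S \subseteq O \times O$, let $\nu^S_{ij}$ be $\nu_{ij}$ if $(i,j) \in S$ and $0$ otherwise. Define thin elements of $C[t]$ by
\[
c^S_i = \varepsilon_i\prod_j(\mu_{ij} - \nu^S_{ij}t^M), \qquad d^S_j = \varepsilon'_j\prod_i(\mu_{ij}+\nu^S_{ij}t^M).
\]
Every product $c^S_id^S_j$ is a multiple of $(\mu_{ij}-\nu^S_{ij}t^M)(\mu_{ij}+\nu^S_{ij}t^M) = 0$. So Lemma \ref{Lem:annihilate} applies to $c^S = \prod_i c^S_i$ and $d^S = \prod_j d^S_j$.

We have $c^S - \mu \in \varepsilon_0t^MC[t]$. By Lemma \ref{Lem:basic}(i), it follows that $1+ac^St^l = uh$ for some $u \in U_D$. As $(z,u) = 1$, formula (\ref{Eq:cocycle}) yields $(z,\,1+ac^St^l) = (z,h)$, whatever $S$ is. Consequently, $(z,h)$ commutes with $1+bd^St^{l''}$ for all $S \subseteq O \times O$ and $l'' \in \ZZ$. All the $d^S$ are multiples of $\varepsilon_0'$, and inclusion--exclusion gives
\[
\sum_{S \subseteq O \times O}(-1)^{|O|^2-|S|}\,d^S = \nu t^{|O|^2M}.
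\]
Take $l'' = l' - |O|^2M$. By Lemma \ref{Lem:basic}(i), the element $k$ lies in the subgroup generated by the elements $1+bd^St^{l''}$. Hence $(z,h)$ commutes with $k$.

By Lemma \ref{Lem:basic}(ii), the elements $k$ of this form generate $P$, so $(z,h)$ centralizes $f(P)$. The elements $h$ of this form generate the periodic group $P$ as a monoid, and the centralizer of $f(P)$ is normalized by $f(P)$. By (\ref{Eq:cocycle}), then, $(z,h)$ centralizes $f(P)$ for every $h \in P$. As $z \in N$ was arbitrary,
\[
\big((N,f(P)),f(P)\big) = 1.
\]
The Three Subgroups Lemma gives $\big((f(P),f(P)),N\big) = 1$. Since $P$ is perfect, $N$ centralizes $f(P)$.
\end{proof}

\begin{Corollary}\label{Cor:epic}
The subgroup $H$ of $G$ is epic in $\Bn{n}$.
\end{Corollary}

\begin{proof}
Let $f,g \colon G \to K$ agree on $H$, where $K \in \Bn{n}$. For $b \in P$, put $z_b = f(b)^{-1}g(b)$. By Lemma \ref{Lem:basic}(iv), there is $D \geq 0$ such that $bub^{-1} \in H$ for all $u \in U_D^m$. For these $u$,
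\[
z_b\,g(u) = f(b)^{-1}g(bub^{-1})g(b) = f(b)^{-1}f(bub^{-1})g(b) = f(u)\,z_b.
\]
As $f(u) = g(u)$, we can apply Theorem \ref{Thm:rigid} to both $f$ and $g$. It shows that $z_b$ centralizes $f(P)$ and $g(P)$. Thus $f(b)$ and $g(b)$ differ by a central element of $\langle f(P),g(P)\rangle$. It follows that $f$ and $g$ agree on commutators of elements of $P$, hence on the perfect group $P$. Since $P$ and $\sigma \in H$ generate $G$, we conclude that $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:ES}]
If $n$ divides $6$, apply Theorem \ref{Thm:classical}(iii) and Proposition \ref{Prop:soluble}. Otherwise $n$ has a divisor $q \in \mathcal{Q}$. Proposition \ref{Prop:pairs} and Example \ref{Exa:Cantor} supply a $q$-pair and a divisible system, and Corollary \ref{Cor:epic} applies to the resulting groups.
\end{proof}

\begin{Corollary}\label{Cor:separate}
If $n$ does not divide $6$, no subvariety of $\Bn{n}$ containing all finite groups of exponent $n$ has the ES property. The variety $\Bn{4}$ has the weak ES property but not the ES property.
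\end{Corollary}

\begin{proof}
Such a subvariety contains the locally finite group $G$, and $H$ remains epic in it. Finitely generated groups of exponent $4$ are finite $2$-groups, so Proposition \ref{Prop:soluble} applies to them.
\end{proof}

\begin{Remark}
In Corollary \ref{Cor:epic}, the variety $\Bn{n}$ cannot be replaced by $\Bn{\ell n}$ for any $\ell>1$. Let $W$ be the permutation module over $\ZZ/\ell\ZZ$ on the cosets of $H$, so that $W \rtimes G \in \Bn{\ell n}$. The inclusion of $G$ and its conjugate by the basis vector of the coset $H$ agree exactly on $H$. The same argument applies to any proper subgroup of a group of exponent $n$. Thus an example for one exponent never serves for a proper multiple, which is the reason for the wreath product in the definition of $G$.
\qed
\end{Remark}

\section{Finitely generated groups}

A finitely generated subgroup of $G$ is finite and soluble, so $G$ does not itself yield a failure of the weak ES property. We obtain such failures by combining it with infinite finitely generated groups of finite exponent.

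\begin{Theorem}\label{Thm:weak}
The variety $\Bn{n}$ lacks the weak ES property for all but finitely many $n$. More precisely, it lacks this property in each of the following cases:
\begin{enumerate}[\normalfont (i)]
\item $n$ is a multiple of $16\ell$ or of $18\ell$, and there is an infinite finitely generated group of exponent $\ell$;
\item the largest odd divisor of $n$ exceeds an absolute constant.
\end{enumerate}
\end{Theorem}

For instance, (i) covers all multiples of $16 \cdot 665 = 10640$. Its proof uses the familiar binary tree inside a lamplighter group.

\begin{proof}[Proof of Theorem \ref{Thm:weak}(i)]
Write $n = qm$, where $q \in \{8,9\}$ and $2\ell$ divides $m$, and take a finite $q$-pair $(A,L)$. Let $\Gamma_0$ be an infinite group of exponent $\ell$ with a finite symmetric generating set $Y$. By K\"onig's Lemma, there are $y_1,y_2,\ldots \in Y$ such that the products $y_1\cdots y_d$ for $d \geq 0$ are pairwise distinct. The restricted wreath product $\Gamma = \ZZ_2 \wr \Gamma_0$ has exponent $2\ell$. Let $\lambda$ generate the copy of $\ZZ_2$ at the identity. For a binary word $w = w_1\dots w_d$, put
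\[
\tau_w = \lambda^{w_1}y_1\lambda^{w_2}y_2\cdots\lambda^{w_d}y_d.
\]
These elements are pairwise distinct: the image of $\tau_w$ in $\Gamma_0$ determines $d$, and its component in the base group then determines $w$. Moreover, $\tau_{w0} = \tau_wy_{d+1}$ and $\tau_{w1} = \tau_w\lambda y_{d+1}$.

Let $C_0$ be as in Example \ref{Exa:Cantor}, and let $[w]$ be the clopen set of sequences beginning with $w$. The group $\Gamma$ acts on the algebra of all functions $\varphi \colon \Gamma \to C_0$ by $(\tau\cdot\varphi)(x) = \varphi(x\tau)$. Define $c \colon \Gamma \to C_0$ by $c(\tau_w) = \kappa_{[w]}$ and $c = 0$ elsewhere, and write $c_\tau = \tau\cdot c$. For $y \in Y$, let $\chi_y$ be the characteristic function of $\{\tau_w : y_{|w|+1} = y\}$. From $\kappa_{[w]} = \kappa_{[w0]}\kappa_{[w1]}$ we get
\begin{equation}\label{Eq:tree}
c = \sum_{y \in Y}\chi_y\,c_y\,c_{\lambda y},
\end{equation}
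and the summands have disjoint supports.

Let $\Sigma$ consist of the products $\chi c_{\tau_1}\cdots c_{\tau_k}$, where $k \geq 1$, $\tau_1,\dots,\tau_k \in \Gamma$ are arbitrary, and $\chi$ is any characteristic function. Let $C$ be the algebra generated by $\Sigma$. The set $\Sigma$ is $\Gamma$-invariant and closed under multiplication, and its elements have square zero. Applying a translate of (\ref{Eq:tree}) to the first factor $c_{\tau_1}$ shows that
\begin{equation}\label{Eq:decompose}
\text{every } \mu \in \Sigma \text{ is a finite sum of disjointly supported functions } c_\tau\mu', \text{ with } \tau \in \Gamma,\ \mu' \in \Sigma.
\end{equation}
In particular, $(C,\Sigma)$ is a divisible system. Form $P$, $G$, and $H$ from it.

The action of $\Gamma$ on $C$ induces an action on $P$ that preserves $U_0$. Let $\Gamma$ act diagonally on $P^m$ and fix $\sigma$. The quotient of $G \rtimes \Gamma$ by $P^m$ is $\ZZ_m \times \Gamma$, which has exponent $m$. So $G \rtimes \Gamma \in \Bn{n}$, and its proper subgroup $H \rtimes \Gamma$ is epic by Corollary \ref{Cor:epic}.

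Let $Q$ be the subgroup generated by $H \rtimes \Gamma$ and the finite set $\{1+act^{-1} : a \in L\}$. By Lemma \ref{Lem:compact}(ii), it suffices to prove that $Q = G \rtimes \Gamma$, and for this it suffices that $P \leq Q$. We show by descending induction on $j$ that $Q$ contains $1+a\mu t^j$ for all $a \in L$ and $\mu \in \Sigma$. For $j \geq 0$ these elements lie in $U_0$. Assume the statement for $j$. The group $Q$ contains every $1+ac_\tau t^{-1}$, and so it contains
\[
(1+ac_\tau t^{-1},\,1+b\mu't^j) = 1+[a,b]c_\tau\mu't^{j-1}
\]
for all $a,b \in L$, $\tau \in \Gamma$, and $\mu' \in \Sigma$. The statement for $j-1$ now follows from $L = [L,L]$, Lemma \ref{Lem:basic}(i), and (\ref{Eq:decompose}).
\end{proof}

For (ii) we use the following case of Obraztsov's embedding theorem \cite[Thm.\ A]{Obr}, in the formulation of \cite[Prop.\ 2.4]{CS}. Item (iii) below is clause (iv) of that formulation, applied to words of length one.

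\begin{Theorem}\label{Thm:Obraztsov}
For every sufficiently large odd $n$ the following holds. Let $G_1$ and $G_2$ be nontrivial finite groups of odd order with $G_1 \cap G_2 = \{1\}$, and let $\Omega = (G_1 \cup G_2) - \{1\}$. Let $F$ assign a subset of $\Omega$ to each nonempty $X \subseteq \Omega$, subject to these conditions:
\begin{itemize}
\item if $X$ is contained in $G_1$ or $G_2$, then $F(X) = \langle X\rangle - \{1\}$;
\item otherwise $X \subseteq F(X)$, and $F(X') \subseteq F(X)$ for every nonempty $X' \subseteq F(X)$.
\end{itemize}
Then there is a simple group $S$ that contains $G_1$ and $G_2$ as subgroups with trivial intersection, is generated by them, and has the following properties:
\begin{enumerate}[\normalfont (i)]
\item every element is conjugate into $G_1$ or $G_2$, or has order dividing $n$;
\item every subgroup is cyclic, or conjugate into $G_1$ or $G_2$, or conjugate to some $\langle F(X)\rangle$;
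\item $\langle F(X)\rangle \cap \Omega = F(X)$ for every nonempty $X \subseteq \Omega$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{Lem:amplify}
Let $n$ be odd and sufficiently large for Theorem \ref{Thm:Obraztsov}. Let $G_1 \in \Bn{n}$ be finite, $H_1 \leq G_1$, and $b \in G_1 - H_1$. Then $G_1$ is a subgroup of a simple group $S \in \Bn{n}$ that has a finitely generated proper subgroup $S_1$ with $H_1 \leq S_1$ and $S = \langle S_1,b\rangle$.
\end{Lemma}

\begin{proof}
Choose a finite $G_2 \in \Bn{n}$ of order greater than both $n$ and $|G_1|$. Put $\Omega_1 = (H_1 \cup G_2) - \{1\}$. For $X \subseteq \Omega$ contained in neither $G_1$ nor $G_2$, let $F(X) = \Omega_1$ if $X \subseteq \Omega_1$, and $F(X) = \Omega$ otherwise. On the remaining sets, $F$ is prescribed by Theorem \ref{Thm:Obraztsov}. The conditions of that theorem hold, and $F(\Omega_1) = \Omega_1$. The resulting group $S$ has exponent $n$ by (i). Let $S_1 = \langle\Omega_1\rangle$. By (iii), $b \notin S_1$.

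The subgroup $\langle S_1,b\rangle$ properly contains $G_2$. It is therefore too large to be cyclic or conjugate into $G_1$ or $G_2$. By (ii), it is conjugate to $S_1$ or equal to $S$. The first option is impossible, because $S_1 \subsetneq S_1^g$ would give $S_1 \subsetneq S_1^{g^n} = S_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:weak}]
Write $n = n_1n_2$, where $n_2$ is a power of $2$ and $n_1$ is odd, greater than $3$, and large enough for Lemma \ref{Lem:amplify}. Then $n_1 = qm_1$ for some $q \in \mathcal{Q}$. Let $m = m_1n_2$, form $P$, $G$, and $H$ as in the proof of Theorem \ref{Thm:ES}, and choose $b \in P - U_0$. Dominions are taken in $\Bn{n}$. By Corollary \ref{Cor:epic}, Lemma \ref{Lem:compact}(i), and the local finiteness of $P$, there is a finite $P' \leq P$ containing $b$ such that
\[
b \in \dom_{P' \wr \ZZ_m}(U' \wr \ZZ_m), \qquad \text{where } U' = P' \cap U_0.
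\]
Apply Lemma \ref{Lem:amplify}, with exponent $n_1$, to $G_1 = P' \wr \ZZ_{m_1}$, $H_1 = U' \wr \ZZ_{m_1}$, and $b$. This gives groups $S_1 \leq S$.

As $m_1$ and $n_2$ are coprime, $\ZZ_m \cong \ZZ_{m_1} \times \ZZ_{n_2}$. Letting $\ZZ_{m_1}$ act diagonally, we obtain an embedding
\[
P' \wr \ZZ_m \longrightarrow G_1 \wr \ZZ_{n_2} \leq S \wr \ZZ_{n_2}.
\]
It maps $U' \wr \ZZ_m$ into $S_1 \wr \ZZ_{n_2}$ and sends $b$ to the copy of $b$ in coordinate $0$. The group $S \wr \ZZ_{n_2}$ belongs to $\Bn{n}$, so $b$ lies in the dominion of $S_1 \wr \ZZ_{n_2}$ in it. Since $S = \langle S_1,b\rangle$, this dominion is the whole group. Hence $S_1 \wr \ZZ_{n_2} \to S \wr \ZZ_{n_2}$ is a nonsurjective epimorphism between finitely generated groups. This proves (ii).

Among the integers not covered by (ii), all but finitely many are multiples of $16 \cdot 2^{48}$. These are covered by (i) and Theorem \ref{Thm:classical}(iv).
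\end{proof}

When $n$ is odd we have $n_2 = 1$, and the codomain of this epimorphism is the simple group $S$. The subgroup $S_1$ is then fully epic in the sense of \cite{CKM}.

\begin{Remark}
The exceptions in Theorem \ref{Thm:weak} include $n = 1,2,3,4,6$, and we do not determine whether there are others. For small prime powers this question is tied to Burnside's problem. If $n$ is a prime power and $\Bn{n}$ is locally finite, then $\Bn{n}$ has the weak ES property by Proposition \ref{Prop:soluble}. A failure of the weak ES property in $\Bn{5}$ would therefore produce an infinite finitely generated group of exponent $5$.
\qed
\end{Remark}

\end{document}
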